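\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\IH}{I\!H}
\newcommand{\pD}{{}^{\mathbf p}\!D}
\newcommand{\pH}{{}^{\mathbf p}\mathcal{H}}
\newcommand{\Bint}{|\beta|^{\mathrm{int}}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

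\begin{document}

\title[A Lefschetz proof of stabilization]{A Lefschetz proof of the stabilization of intersection Betti numbers for moduli of one-dimensional sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Si and Zhang showed that, in low degrees, an irreducible moduli space of one-dimensional sheaves on a smooth projective surface has the same intersection Betti numbers as the Hilbert scheme of many points. We give a short proof of their theorem, based on generic smoothness and a weak Lefschetz argument. It needs no support theorem, no Macdonald formula for singular curves, and no deformation theory of curve singularities. It also lowers the positivity required in degree $k\ge 2$ from $(2k-2)$-very ampleness to $k$-very ampleness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The low-degree cohomology of a moduli space of sheaves on a surface is expected to depend only on the surface, once the invariants of the sheaves are large. For sheaves supported on curves, Si and Zhang \cite{SZ25} proved a result of this kind on an arbitrary surface. The purpose of this paper is to give a simpler proof of it.

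Fix a connected smooth complex projective surface $S$ with a polarization $H$, a nonzero effective divisor $\beta$, and $\chi\in\bZ$. We write $M_{\beta,\chi}$ for the projective coarse moduli space of $H$-semistable one-dimensional sheaves with determinant $\cO_S(\beta)$ and Euler characteristic $\chi$. Sending a sheaf to its Fitting support gives a morphism
\[h:M_{\beta,\chi}\to|\beta|.\]
Let $\Bint\subset|\beta|$ be the open set of integral curves, and define integers $b_k^\infty$ by
\begin{equation}
\label{eq:prod}
\sum_{k\ge0} b_k^\infty q^k=\prod_{m\ge1}\frac{(1+q^{2m-1})^{b_1(S)}(1+q^{2m+1})^{b_1(S)}}{(1-q^{2m})^{b_2(S)+1}(1-q^{2m+2})}.
\end{equation}

\begin{thm}
\label{thm:main}
Assume that $M_{\beta,\chi}$ is irreducible, and let $c$ be the codimension in $M_{\beta,\chi}$ of the complement of $h^{-1}(\Bint)$. Let $k\ge0$ be an integer such that
\begin{enumerate}
\item $\beta$ is $\max\{1,k\}$-very ample (Definition~\ref{def:kva});
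\item $k\le\min\{c-1,\frac23\dim|\beta|\}$.
\end{enumerate}
Then $\dim_\bQ\IH^k(M_{\beta,\chi})=b_k^\infty$.
\end{thm}

This contains \cite[Theorem~1.1]{SZ25}, where $\beta$ is required to be $\max\{1,2k-2\}$-very ample. Earlier results of this type concern the projective plane \cite{Yua23}, K3 surfaces \cite{MM24}, and del Pezzo surfaces \cite{PSSZ24}.

The proof in \cite{SZ25}, which is the only one we know of in this generality, has two steps. It first finds a large open set $U\subset\Bint$ with $h^{-1}(U)$ smooth. This uses the bounds on Severi loci in \cite{KST11}, Milnor's formula, versal deformations, and the smoothness criterion of \cite{FGvS99}. Following \cite{PSSZ24}, it then computes the graded pieces of the perverse filtration on $H^*(h^{-1}(U))$ by induction. This rests on the Macdonald formula of Maulik--Yun \cite{MY14} and Migliorini--Shende \cite{MS13}, and so on a support theorem.

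We keep the two steps and replace each by a direct argument on the relative Hilbert schemes of points $\cC^{[n]}\to|\beta|$. We write $\cC_U^{[n]}$ for the part over $U\subset|\beta|$. The first step becomes a tangent space computation followed by generic smoothness.

\begin{thm}
\label{thm:sm}
If $\beta$ is $k$-very ample, then for every $n\ge0$ the image $\Sigma_n\subset|\beta|$ of the singular locus of $\cC^{[n]}$ is a closed subset of codimension at least $k+1$.
\end{thm}

The second step becomes a weak Lefschetz theorem for the operation of adding a point.

\begin{thm}
\label{thm:lef}
Let $\beta$ be very ample, let $n\ge0$, and let $U\subset\Bint$ be an open set such that $\cC_U^{[n]}$ and $\cC_U^{[n+1]}$ are smooth. Then
\[b_\ell(\cC_U^{[n+1]})=b_\ell(\cC_U^{[n]})\qquad\text{for all }\ell\le n.\]
\end{thm}

Theorem~\ref{thm:main} follows by looking at the two ends of the sequence $\cC^{[k]},\cC^{[k+1]},\dots,\cC^{[n]}$ for a suitable large $n$. The first term is a projective bundle over $S^{[k]}$. Over $\Bint$, the last term is a projective bundle over the moduli space.

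Several of the ideas have precedents. The reduction to a large smooth open set and the use of the bundle $\cC^{[k]}\to S^{[k]}$ are taken from \cite{PSSZ24,SZ25}. The description of tangent spaces in Section~\ref{sec:sing} appears in \cite{She12}, and generic smoothness bounds the higher discriminants of \cite{MS18} in a similar way. Lemma~\ref{lem:perv} is a substitute for the smallness of the relative cycle map, which is proved in \cite{MY14} assuming bounds on Severi loci. Enlarging the family of curves, as we do in its proof, is a standard device \cite{MY14,MS13,She12}. For a single planar curve, the map adding a point was studied by Rennemo \cite{Ren18} using correspondences. Finally, when $h^{-1}(U)$ is smooth, the statement of Theorem~\ref{thm:lef} can be read off from \cite{MY14,MS13}; our contribution there is the direct proof. No result of the papers named in this paragraph is assumed below.

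Section~\ref{sec:pre} lists the classical facts that we use. Theorem~\ref{thm:sm} is proved in Section~\ref{sec:sing}, and Theorems~\ref{thm:lef} and \ref{thm:main} in Section~\ref{sec:IH}.

\subsection*{Conventions}
Schemes are separated and of finite type over $\bC$, and points are closed. Cohomology and constructible complexes have rational coefficients; when dealing with them we ignore nilpotents. The empty set has infinite codimension. We put $L=\cO_S(\beta)$ and $N=\dim|\beta|$, and we let $g$ be the arithmetic genus of the curves in $|\beta|$.

\section{Preliminaries}
\label{sec:pre}

\subsection{Hilbert schemes and one-dimensional sheaves}
The Hilbert scheme $S^{[n]}$ is smooth and irreducible of dimension $2n$ \cite{Fog68}. G\"ottsche's formula \cite{Got90} reads
\[\sum_{n,\ell\ge0}b_\ell(S^{[n]})q^\ell w^n=\prod_{m\ge1}\frac{(1+q^{2m-1}w^m)^{b_1(S)}(1+q^{2m+1}w^m)^{b_1(S)}}{(1-q^{2m-2}w^m)(1-q^{2m}w^m)^{b_2(S)}(1-q^{2m+2}w^m)}.\]
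After multiplication by $1-w$, the product involves only monomials $q^aw^b$ with $b\le a$, and at $w=1$ it becomes \eqref{eq:prod}. Hence
\begin{equation}
\label{eq:got}
b_k(S^{[k]})=b_k^\infty.
\end{equation}

Let $\cC\to|\beta|$ be the universal curve. Its relative Hilbert scheme
\[\cC^{[n]}=\{(Z,C):Z\subset C\}\subset S^{[n]}\times|\beta|\]
is the zero scheme of the tautological section of $L^{[n]}\boxtimes\cO(1)$, where $L^{[n]}$ is the rank $n$ bundle on $S^{[n]}$ with fibers $H^0(L|_Z)$. We denote the projection by $\pi^{[n]}:\cC^{[n]}\to|\beta|$.

By \cite{Bri77}, the fiber of the cycle map $S^{[n]}\to S^{(n)}$ over a cycle supported at exactly $r$ points has dimension $n-r$. Such cycles depend on $2r$ parameters, and on $r$ parameters if they are confined to a curve. Therefore
\begin{equation}
\label{eq:dim}
\dim\bigl(S^{[n]}\times_{S^{(n)}}S^{[n]}\bigr)\le 2n,\qquad \dim C^{[n]}\le n\quad\text{for all }C\in|\beta|.
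\end{equation}

The semistable sheaves with integral Fitting support $C$ are the torsion-free sheaves of rank one on $C$. Thus $h^{-1}(\Bint)$ is a relative compactified Jacobian, and its fibers over $\Bint$ have dimension $g$ \cite{AIK77}. We use the Abel map of Altman and Kleiman, followed by a twist that adjusts the Euler characteristic.

\begin{prop}[{\cite[Theorem~8.4]{AK80}}]
\label{prop:abel}
Let $U\subset\Bint$ be open, and let $a$ be an integer such that $n=a(\beta\cdot H)+1-g-\chi$ is at least $2g$. Then
\[\cC_U^{[n]}\to h^{-1}(U),\qquad (Z,C)\mapsto \cI_{Z/C}\otimes\cO_S(aH),\]
is a smooth projective surjection with fibers $\bP^{n-g}$.
\end{prop}

\subsection{Perverse sheaves and intersection cohomology}
Let $\pD^{\ge a}$ denote the constructible complexes $K$ whose perverse cohomology sheaves $\pH^i(K)$ vanish for $i<a$. This is a local condition. We need the following textbook facts; see also \cite[Ch.~3]{Ach21}.

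\begin{enumerate}
\item[(P1)] If $K\in\pD^{\ge a}(X)$, then $\bH^j(X,K)=0$ for $j<a-\dim\Supp K$ \cite[4.2.4]{BBD82}.
\item[(P2)] (Artin vanishing.) If $f$ is an affine morphism, then $Rf_!$ preserves $\pD^{\ge a}$. If $\iota$ is the inclusion of a Cartier divisor, then $\iota^*$ sends $\pD^{\ge a}$ to $\pD^{\ge a-1}$ \cite[4.1.2, 4.1.10]{BBD82}.
\item[(P3)] If $u$ is smooth of relative dimension $d$, then $u^*[d]$ is t-exact. If in addition $u$ is surjective with connected fibers, then $u^*[d]$ is fully faithful on perverse sheaves \cite[4.2.4, 4.2.5]{BBD82}.
\item[(P4)] Let $f:X\to Y$ be proper, with $X$ smooth and irreducible. If $f$ is semismall, that is, $\dim (X\times_YX)\le\dim X$, then $Rf_*\bQ[\dim X]$ is perverse \cite[Proposition~4.2.1]{dCM09}.
\item[(P5)] (Decomposition theorem.) If $f:X\to Y$ is proper and $X$ is smooth, then $Rf_*\bQ\simeq\bigoplus_i\pH^i(Rf_*\bQ)[-i]$ \cite[6.2.5]{BBD82}.
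\item[(P6)] If $X$ is irreducible and $\iota:Y\hookrightarrow X$ is closed of codimension at least $k+1$, then $\IH^\ell(X)\cong\IH^\ell(X\setminus Y)$ for $\ell\le k$. Indeed, $\iota^!\IC_X\in\pD^{\ge1}$, so by (P1) the intersection cohomology with supports in $Y$ vanishes in degrees at most $k+1$.
\end{enumerate}

\subsection{Higher very ampleness}
For a finite subscheme $W\subset S$, let $r_W:H^0(S,L)\to H^0(L|_W)$ be the restriction map.

\begin{defn}
\label{def:kva}
The divisor $\beta$ is \emph{$k$-very ample} if $r_W$ is onto whenever $W$ has length $k+1$, or equivalently, length at most $k+1$.
\end{defn}

Let $\beta$ be $k$-very ample. For $n\le k+1$ the map $H^0(S,L)\otimes\cO\to L^{[n]}$ is onto, so $\cC^{[n]}$ is a $\bP^{N-n}$-bundle over $S^{[n]}$. Also, a finite scheme of length greater than $k+1$ has a closed subscheme of length $k+1$. So for every finite $W\subset S$,
\begin{equation}
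\label{eq:alt}
r_W\text{ is surjective}\qquad\text{or}\qquad\rank r_W\ge k+1.
\end{equation}

\section{Singular loci of relative Hilbert schemes}
\label{sec:sing}

We show that the differential of $\pi^{[n]}$ has corank at least $k+1$ at every singular point of $\cC^{[n]}$. This suffices because of the following form of generic smoothness, which allows a singular source.

\begin{prop}[{\cite[Ch.~III, Proposition~10.6]{Har77}}]
\label{prop:sard}
Let $f:X\to Y$ be a morphism of schemes, and let $X_r$ be the set of points at which the map of Zariski tangent spaces has rank at most $r$. Then $\dim\overline{f(X_r)}\le r$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sm}]
The set $\Sigma_n$ is closed because $\pi^{[n]}$ is proper. Let $(Z,C)\in\cC^{[n]}$, let $s\in H^0(S,L)$ be an equation of $C$, and trivialize $L$ near $Z$. The differential at $(Z,C)$ of the section cutting out $\cC^{[n]}$ in the smooth variety $S^{[n]}\times|\beta|$ is
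\[\Phi:\Hom_{\cO_S}(\cI_Z,\cO_Z)\oplus H^0(S,L)/\langle s\rangle\to H^0(\cO_Z),\qquad(\phi,t)\mapsto t|_Z-\phi(s).\]
Its kernel is the Zariski tangent space of $\cC^{[n]}$. The map $\phi\mapsto\phi(s)$ is $\cO_Z$-linear, so its image is the ideal of a closed subscheme $W\subset Z$. It follows that $\Phi$ is surjective if and only if $r_W$ is, and that the image of $d\pi^{[n]}$ at $(Z,C)$ is $(\ker r_W)/\langle s\rangle$.

Suppose that $\cC^{[n]}$ is singular at $(Z,C)$. Then $\Phi$ is not surjective by the Jacobian criterion, so neither is $r_W$. By \eqref{eq:alt},
\[\rank d\pi^{[n]}_{(Z,C)}=N-\rank r_W\le N-k-1.\]
Proposition~\ref{prop:sard} now gives $\dim\Sigma_n\le N-k-1$.
\end{proof}

\section{Intersection Betti numbers}
\label{sec:IH}

From now on $\beta$ is very ample. By Bertini's theorem, a general curve in $|\beta|$ is smooth and connected.

The model for Theorem~\ref{thm:lef} is classical. If $p$ is a point of a smooth curve $C$, then the complement of $p+C^{(n)}$ in $C^{(n+1)}$ is the affine variety $(C\setminus\{p\})^{(n+1)}$, so the weak Lefschetz theorem applies. For Hilbert schemes of a singular curve the complement need not be affine. We therefore push forward to the symmetric product first.

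\subsection{The relative cycle map}
Let
\[\rho_n:\cC^{[n]}\to S^{(n)}\times|\beta|\]
be the proper morphism that replaces $Z$ by its cycle. Its image lies in the relative symmetric product $\cC^{(n)}$, which is the closed set of pairs $(z,C)$ with $z$ supported on $C$. The next lemma requires neither smoothness of $\cC^{[n]}$ nor a bound on $n$.

\begin{lem}
\label{lem:perv}
For every $n\ge1$, we have $R\rho_{n*}\bQ\in\pD^{\ge n+N}$.
\end{lem}

\begin{proof}
Assume first that $\beta$ is $(n-1)$-very ample. Then $\cC^{[n]}$ is a $\bP^{N-n}$-bundle over $S^{[n]}$, so it is smooth and irreducible of dimension $n+N$. The fiber product of $\rho_n$ with itself consists of the triples $(Z,Z',C)$ where $Z,Z'\subset C$ have the same cycle. By \eqref{eq:dim}, its dimension is at most $2n+(N-n)=n+N$. So the lemma follows from (P4).

In general, the assertion is local near a cycle $z\in S^{(n)}$. Choose $D\in|n\beta|$ disjoint from $z$, and put $\beta'=\beta+D$ and $N'=\dim|\beta'|$. The divisor $\beta'\sim(n+1)\beta$ is $(n-1)$-very ample, because a length $n$ subscheme of projective space imposes independent conditions on forms of any degree at least $n-1$. By the first case, the cycle map $\rho_n'$ for $\beta'$ satisfies $R\rho'_{n*}\bQ\in\pD^{\ge n+N'}$.

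A subscheme of $S\setminus D$ lies on $C$ if and only if it lies on $C+D$. So over the neighborhood $(S\setminus D)^{(n)}$ of $z$, the map $\rho_n$ is the base change of $\rho'_n$ along the linear embedding
\[|\beta|\hookrightarrow|\beta'|,\qquad C\mapsto C+D.\]
This embedding is a composition of $N'-N$ inclusions of hyperplanes. By proper base change and (P2), the complex $R\rho_{n*}\bQ$ lies in $\pD^{\ge n+N'-(N'-N)}$ over that neighborhood.
\end{proof}

\subsection{Adding a point}
The family $\cC_U\to U$ need not have a section. We create one by a smooth base change, and descend by (P3).

\begin{proof}[Proof of Theorem~\ref{thm:lef}]
For $m=n,n+1$, consider on $U$ the objects
\[K_m=\bigl(R\pi^{[m]}_*\bQ[N]\bigr)\big|_U,\qquad\cP_m^i=\pH^i(K_m).\]
Let $T$ be the space of pairs $(p,C)$ with $C\in U$ and $p$ a smooth point of $C$. Since the curves are integral, the projection $u:T\to U$ is smooth and surjective, with connected fibers of dimension one. A subscript $T$ will denote base change to $T$.

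\medskip
\noindent\emph{Step 1: Artin vanishing.}
The points $p$ form a relative Cartier divisor in $\cC_T$. It has degree one on each of the integral fibers, so it is relatively ample and its complement is affine over $T$. The $(n+1)$-st relative symmetric product of that complement is then also affine over $T$. It is the open set
\[A=\{(z,p,C):p\notin\Supp z\}\subset\cC_T^{(n+1)}.\]
Let $Y\subset\cC_T^{[n+1]}$ be the preimage of $A$. The proper map $Y\to A$ is the base change of $\rho_{n+1}$ along $A\to\cC^{(n+1)}$, which is smooth of relative dimension one. By Lemma~\ref{lem:perv} and (P3), the direct image of $\bQ_Y$ on $A$ lies in $\pD^{\ge n+N+2}$. Applying (P2) to $A\to T$, we see that the projection $f:Y\to T$ satisfies
\begin{equation}
\label{eq:van}
Rf_!\bQ_Y[N+1]\in\pD^{\ge n+1}(T).
\end{equation}

\medskip
\noindent\emph{Step 2: Descent to $U$.}
As $p$ is a smooth point of $C$, every length $n+1$ subscheme of $C$ containing $p$ has ideal $\cI_{Z/C}(-p)$ for a unique $Z$ of length $n$. So the proper morphism $\cC_T^{[n]}\to\cC_T^{[n+1]}$ that adds $p$ is a homeomorphism onto the complement of $Y$. With proper base change, this gives an exact triangle
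\[Rf_!\bQ_Y[N+1]\longrightarrow u^*K_{n+1}[1]\longrightarrow u^*K_n[1]\xrightarrow{\ +1\ }.\]
Take perverse cohomology. By \eqref{eq:van} and the t-exactness of $u^*[1]$, the map $u^*\cP_{n+1}^i[1]\to u^*\cP_n^i[1]$ is an isomorphism for $i<n$ and a monomorphism for $i=n$. On perverse sheaves, $u^*[1]$ is exact and fully faithful by (P3). So these maps descend to isomorphisms and a short exact sequence of perverse sheaves on $U$:
\begin{equation}
\label{eq:comp}
\cP^i_{n+1}\cong\cP_n^i\quad(i<n),\qquad 0\to\cP^n_{n+1}\to\cP^n_n\to\cQ\to0.
\end{equation}

\medskip
\noindent\emph{Step 3: Betti numbers.}
Since $\cC_U^{[m]}$ is smooth, (P5) gives
\[H^\ell(\cC_U^{[m]})\cong\bigoplus_{i\le\ell}\bH^{\ell-i-N}(U,\cP_m^i),\]
the terms with $i>\ell$ being zero by (P1). For $\ell\le n$, the isomorphisms in \eqref{eq:comp} match all the summands for $m=n$ and $m=n+1$, except the one with $i=\ell=n$.

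Over the dense open set of smooth curves $C$, the object $\cP_m^n$ is a shifted local system of rank $b_n(C^{(m)})$. Now $H^*(C^{(m)})$ is the $m$-th graded symmetric power of $H^*(C)$ \cite{Mac62}, and a monomial of degree $n$ has at most $n$ factors of positive degree. So the ranks for $m=n$ and $m=n+1$ agree, and $\dim\Supp\cQ<N$. By (P1), $\bH^j(U,\cQ)=0$ for $j\le-N$. Hence $\bH^{-N}(U,\cP^n_{n+1})\cong\bH^{-N}(U,\cP^n_n)$, which matches the remaining summand.
\end{proof}

\subsection{Proof of the main theorem}
Write $P(X)=\sum_\ell b_\ell(X)q^\ell$, and let $\equiv$ denote congruence modulo $q^{k+1}$. If $X\to X'$ is a smooth projective morphism of quasi-projective manifolds with fibers $\bP^r$, the Leray--Hirsch theorem applied to the powers of an ample class gives $P(X)=(1+q^2+\dots+q^{2r})P(X')$. Thus
\begin{equation}
\label{eq:LH}
P(X')\equiv(1-q^2)P(X)\qquad\text{if }2r\ge k.
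\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer $a$ so large that $n=a(\beta\cdot H)+1-g-\chi$ is at least $2g+k$, and set
\[U=\Bint\setminus(\Sigma_k\cup\Sigma_{k+1}\cup\dots\cup\Sigma_n).\]
Then $\cC_U^{[k]},\dots,\cC_U^{[n]}$ are smooth, and so is $h^{-1}(U)$ by Proposition~\ref{prop:abel}.

The fibers of $h$ over $\Bint$ have dimension $g$, so the irreducible space $M_{\beta,\chi}$ has dimension $N+g$. By Theorem~\ref{thm:sm} and the assumption $c\ge k+1$, the complement of $h^{-1}(U)$ has codimension at least $k+1$. Hence (P6) gives
\begin{equation}
\label{eq:IH}
\IH^k(M_{\beta,\chi})\cong H^k(h^{-1}(U)).
\end{equation}

The morphism $h$ is proper and dominant with irreducible source, so all its fibers are nonempty of dimension at least $g$. Therefore $|\beta|\setminus U$ also has codimension at least $k+1$. The scheme $\cC^{[k]}$ is a $\bP^{N-k}$-bundle over $S^{[k]}$, hence smooth and irreducible of dimension $N+k$. By \eqref{eq:dim}, the complement of $\cC_U^{[k]}$ in it has codimension at least $k+1$. We conclude that
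\[\begin{aligned}
P(h^{-1}(U))&\equiv(1-q^2)P(\cC_U^{[n]})&&\quad\text{(Proposition~\ref{prop:abel} and \eqref{eq:LH})}\\
&\equiv(1-q^2)P(\cC_U^{[k]})&&\quad\text{(Theorem~\ref{thm:lef}, applied $n-k$ times)}\\
&\equiv(1-q^2)P(\cC^{[k]})&&\quad\text{(by (P6))}\\
&\equiv P(S^{[k]})&&\quad\text{(by \eqref{eq:LH}, since $2(N-k)\ge k$)}.
\end{aligned}\]
Comparing the coefficients of $q^k$ and using \eqref{eq:IH} and \eqref{eq:got}, we obtain $\dim_\bQ\IH^k(M_{\beta,\chi})=b_k^\infty$.
\end{proof}

\subsection{Discussion on the scope of the argument}
Theorem~\ref{thm:sm} and Proposition~\ref{prop:abel} show that $h^{-1}(\Bint)$ is smooth away from the preimage of a closed set of codimension at least $k+1$, as soon as $\beta$ is $k$-very ample. This recovers \cite[Theorem~1.2]{SZ25} under a weaker hypothesis.

We compare only total Betti numbers, and never need to know the supports of the sheaves $\cP_m^i$. The longer argument of Si and Zhang also determines the individual perverse Hodge numbers of $h^{-1}(U)$ in low degrees. That refinement is not part of Theorem~\ref{thm:main}, and we have not reproved it.

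\end{document}
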